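# Decay rates of reflecting random walks and quasi-birth-and-death processes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay rate, in every direction, of the stationary distribution of a light-tailed Markov-modulated reflecting random walk on $\mathbb Z_+^d$, for every $d$. The estimate has a power-saving error term and gives the convergence domain of the moment generating function. The only structural assumption is irreducibility of the local chains. We prove that a light tail is equivalent to geometric ergodicity. We also prove that the rates are computable, which is known to fail without the irreducibility assumption. In dimension three we reduce the rates to one convex program and fifteen convex sets. This solves the problem explicitly for three-station generalized Jackson networks with Markovian arrivals and phase-type services. An example disproves a recent conjecture on their optimal paths.

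## 1. Results

### The model

Write $[d]=\{1,\dots,d\}$, and let $|\cdot|$ be the maximum norm. For $A\subset[d]$, identify $\mathbb R^A$ with the vectors supported in $A$, and put $F_A=\mathbb R^A\cap\mathbb R_+^d$.

A *state* $s=(x,j)$ has a level $x\in\mathbb Z_+^d$ and a phase $j$. The phase lies in a finite nonempty set depending only on $\operatorname{supp}x$. We write $|s|=|x|$ and fix a state $o$ of level $0$.

A *quasi-birth-and-death (QBD) kernel* is a nonnegative matrix $M$ whose entry $M((x,j),(x',j'))$ vanishes unless $|x'-x|\le1$, and depends only on $\operatorname{supp}x$, $\operatorname{supp}x'$, $x'-x$, $j$ and $j'$. Bounded jumps reduce to this case by enlarging the phase [15].

For $A\subset[d]$ and $B=[d]\setminus A$, the *local kernel* $M_A$ is obtained by removing the walls $x_i=0$, $i\in A$. Its levels lie in $\mathbb Z^A\times\mathbb Z_+^B$, and $M_A(s,s')=M(s+n\mathbf 1_A,s'+n\mathbf 1_A)$ for large $n$. We assume throughout:

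**(C)** *Every $M_A$, including $M_\emptyset=M$, is irreducible.*

This is the usual communication condition of [3, 7]. For $\theta\in\mathbb R^A$, define a QBD kernel with levels in $\mathbb Z_+^B$ by
$$M_A(\theta)(z,z')=\sum_{v\in\mathbb Z^A}e^{\theta\cdot v}M_A((0,z),(v,z')).$$
Let $\lambda(M)=\sup_{t\ge1}t^{-1}\log M^t(o,o)$, so that $e^{-\lambda(M)}$ is the convergence parameter of $M$. Put $\lambda_A(\theta)=\lambda(M_A(\theta))$.

Now let $M=P$ be stochastic or substochastic. For $A\ne\emptyset$, the set
$$\Gamma_A=\{\theta\in\mathbb R^A:\lambda_A(\theta)\le0\}$$
is compact and convex and contains $0$.

A *word* is a finite sequence $w=(A_1,\dots,A_m)$ of nonempty subsets of $[d]$. A *chain* for $w$ is a sequence $\theta^k\in\Gamma_{A_k}$ with $\theta^{k+1}\le\theta^k$ on $A_k\cap A_{k+1}$. Define
$$K_w=\{\theta\in\mathbb R^d:\ \theta\le\theta^m\text{ on }A_m\text{ for some chain for }w\},$$
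$$I(x)=\inf_w\ \sup_{\theta\in K_w}\theta\cdot x\quad(x\in\mathbb R_+^d),\qquad K=\bigcap_wK_w .$$

Start the Markov chain at $o$, and let $\tau\ge1$ be the time at which it first returns to $o$ or is killed. Let $\mu(s)$ be the expected number of visits to $s$ before time $\tau$. If there is a stationary distribution $\pi$, then $\mu=\pi/\pi(o)$.

### Main theorems

**Theorem 1.** The following are equivalent.

- (a) $\tau$ has an exponential moment.
- (b) $\mu(s)\le Ce^{-c|s|}$ for some $C,c>0$.
- (c) $I(x)>0$ for all $x\ne0$.

When they hold, there is a constant $C$ such that, with $\alpha_d=1/(8^d(d+1)!)$,
$$\big|\log\mu(x,j)+I(x)\big|\le C(1+|x|)^{1-\alpha_d}\quad\text{for all states }(x,j).\tag{1}$$
Moreover, the interior of $\{\theta:\sum e^{\theta\cdot x}\mu(x,j)<\infty\}$ is the interior of $K$. For $c\in\mathbb R_+^d\setminus\{0\}$,
$$\lim_{n\to\infty}n^{-1}\log\mu\{(x,j):c\cdot x\ge n\}=-\max\{a:ac\in K\}.$$

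For stochastic aperiodic $P$, condition (a) is geometric ergodicity. Condition (b) says that $\pi$ exists and has a light tail.

**Theorem 2.** There is an algorithm which, given $P$ with rational entries satisfying (C), halts if and only if (a)–(c) hold. It then outputs a valid constant in (1). Consequently $I(x)$ can be computed to any accuracy $\delta$. For fixed $P$ and fixed rational $x$, this takes time polynomial in $1/\delta$.

Now let $d=3$. Put $\Gamma=\Gamma_{[3]}$ and $\gamma_i=\max\Gamma_{\{i\}}$. For $t\in\mathbb R_+^3$, $i\in[3]$ and two-element sets $p\ne q$, define
$$L_{i,p}(t)=\{\theta\in\Gamma:\ \xi_i\le t_i,\ \theta_p\le\eta\le\xi_p\ \text{ for some }\xi\in\Gamma,\ \eta\in\Gamma_p\},$$
$$L_{p,q}=\{\theta\in\Gamma:\ \xi_p\le\zeta,\ \theta_q\le\eta\le\xi_q\ \text{ for some }\zeta\in\Gamma_p,\ \xi\in\Gamma,\ \eta\in\Gamma_q\}.$$
Let $J_t(x)$ be the minimum of $\max_{\theta\in L}\theta\cdot x$ over these $9+6$ convex sets $L$.

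**Theorem 3.** For $d=3$, the set
$$\mathcal T=\{t:\ 0\le t_i\le\min(\gamma_i,J_t(e_i)),\ i=1,2,3\}$$
is convex and has a greatest element $t^*$. Moreover $I=J_{t^*}$ and $I(e_i)=t_i^*$.

Thus $t^*$ is found by maximizing $t_1+t_2+t_3$ over a convex set. For generalized Jackson networks of any size, Theorem 4 in Section 7 expresses every $\Gamma_A$ through eigenvalues of finite matrices.

### Previous work and what is new

Ozawa [15, 16] found the decay rates and the convergence domain for the walk killed on leaving the orthant. His answer corresponds to the one-letter word $([d])$. His motivation was the stationary distribution, for which this gives a lower bound.

For $d=2$ the stationary problem is solved: see [2, 9, 11] without modulation and [13, 14, 17] with modulation. The extension to $d\ge3$ is raised in Miyazawa's survey [12].

For unmodulated walks in any dimension, Dupuis and Ellis [3] and Ignatiouk-Robert [6, 7] proved a sample-path large deviation principle. The use of $\lambda_A$ comes from [6]. The essential spectral radius is expressed through the path rate function in [8]. If geometric ergodicity is assumed, the Freidlin–Wentzell argument applied to these results gives an unmodulated version of (1), with error $o(|x|)$ and a variational rate. We do not claim that consequence as new.

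Gamarnik [4] showed that, without (C), no algorithm can even approximate the decay rates. This remains so when a linear Lyapunov function is supplied.

The analogous Brownian variational problem was solved for $d=2$ in [1]. For $d=3$, Liang and Hasenbein [10] treat rotationally symmetric data and find optimal spirals with infinitely many pieces.

For generalized Jackson networks with renewal inputs, Puhalskii proved a stationary large deviation principle; see [18] and the references there. In [18] he identifies the Hamiltonians and studies optimal paths for two and three stations. He also conjectures that the set of empty queues can only shrink along an optimal path, except at its endpoint.

To our knowledge, the following are new:

- the rates and the convergence domain for modulated walks with $d\ge3$;
- the equivalence of (a)–(c) in general dimension, and the error term in (1), even without modulation;
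- Theorems 2 and 3, even without modulation;
- the counterexample to the monotonicity conjecture of [18], in Section 7.

The exponent $\alpha_d$ is not optimized. If (c) fails, our proof shows that $\mu$ does not decay exponentially in some direction. We do not determine the other rates in that case.

## 2. Preliminaries

Call $M$ *$\kappa$-regular*, for an integer $\kappa$, if:

- each level has at most $\kappa$ phases;
- the nonzero entries lie in $[1/\kappa,\kappa]$;
- any two states whose levels differ by at most $1$ are joined by a path of positive weight and of length between $1$ and $\kappa$.

Condition (C) implies regularity for some $\kappa$. Otherwise, take pairs of states whose joining lengths tend to infinity. Along a subsequence the phases and the level difference are constant, and each coordinate is constant or tends to infinity. Let $A$ be the set of the latter coordinates. A joining path for $M_A$, suitably translated, gives a contradiction.

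Constants $C$ may change from line to line. They depend only on $d$, $\kappa$ and the constants in the stated hypotheses, and are computable from these. For $|\theta|\le C$, the kernel $M_A(\theta)$ is $C'$-regular.

A function $u$ is *coarsely Lipschitz* if $|u(x,j)-u(x',j')|\le C(1+|x-x'|)$. For real $x$ we write $u(x)=u(\lfloor x\rfloor,j)$, with an arbitrary choice of phase at each level.

We use a standard fact about irreducible nonnegative matrices [19, Ch. 6]: a positive function $h$ with $Mh\le e^ah$ exists if and only if $a\ge\lambda(M)$. Regularity gives $|\lambda(M)|\le C$. It also shows that $\log h$ is coarsely Lipschitz when $a=\lambda(M)$. Applying this to $M_A(\theta)$ with $|\theta|\le C$ gives
$$M_A^t((x,j),(x',j'))\le\exp\big(t\lambda_A(\theta)-\theta\cdot(x'-x)+C(1+|x_B|+|x'_B|)\big).\tag{2}$$

The function $\lambda_A$ is finite and is a supremum of convex functions, so it is convex and continuous. Paths with displacement $\pm e_i$ give $\lambda_A(\theta)\ge|\theta|/\kappa-\log\kappa$. For substochastic $P$ we have $\lambda_A(0)\le0$. This proves the stated properties of $\Gamma_A$.

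Put $\sigma_A(v)=\max_{\theta\in\Gamma_A}\theta\cdot v\ge0$. A *polygon* with word $w$ is a sequence $x_0,\dots,x_m$ with $x_{k-1},x_k\in F_{A_k}$. Its *cost* is $\sum_k\sigma_{A_k}(x_k-x_{k-1})$.

**Lemma 1.** The infimum of the costs of polygons from $0$ to $x$ with word $w$ is $\sup_{\theta\in K_w}\theta\cdot x$.

*Proof.* Both are infinite if $x\notin F_{A_m}$. Otherwise use the identity
$$\sum_{k=1}^m\theta^k\cdot(x_k-x_{k-1})=\theta^m\cdot x+\sum_{k=1}^{m-1}(\theta^k-\theta^{k+1})\cdot x_k.\tag{3}$$
The sets $\Gamma_{A_k}$ are compact and convex. So the minimax theorem lets us exchange the maximum over the $\theta^k$ with the infimum over $x_k\in F_{A_k\cap A_{k+1}}$. That infimum is $\theta^m\cdot x$ for a chain, and $-\infty$ otherwise. ∎

Thus $I(x)$ is the infimum of the costs of all polygons from $0$ to $x$. It is nonnegative and positively homogeneous, and
$$I(y)-I(x)\le\sigma_A(y-x)\qquad(x,y\in F_A).\tag{4}$$
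Taking $A=[d]$ shows that $I$ is $C$-Lipschitz.

## 3. An upper bound for transition probabilities

Put $\beta=d/(d+1)$. A path *touches* wall $i$ if its $i$-th coordinate vanishes at some time. A path may change faces at almost every step. The next lemma nevertheless cuts it into few pieces, each beginning and ending near a face.

**Lemma 2.** Let $x(0),\dots,x(T)$, $T\ge1$, be a path in $\mathbb Z_+^d$ with steps of norm at most $1$. There are times $0=t_0<\dots<t_m=T$ with the following property. If $B_k$ is the set of walls touched during $[t_{k-1},t_k]$, then
$$\sum_kE_k\le CT^\beta,\qquad\text{where }E_k=1+|x(t_{k-1})_{B_k}|+|x(t_k)_{B_k}|.$$

*Proof.* We prove the bound $CT^{b/(b+1)}$ by induction on the number $b$ of walls touched. For $b=0$, take one piece.

For $b\ge1$, put $h=\lceil T^{b/(b+1)}\rceil$. Cut $[0,T]$ into at most $2T^{1/(b+1)}$ consecutive closed blocks of length at most $h$. Call a block *full* if all $b$ walls are touched in it.

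If there are full blocks, make one piece running from the start of the first to the end of the last. This piece has $E_k\le1+2h$. Apply the induction hypothesis to each block outside it. These blocks contribute at most $CT^{1/(b+1)}h^{(b-1)/b}\le CT^{b/(b+1)}$. ∎

Let $N\le\infty$ and $H\ge0$. A coarsely Lipschitz function $U$ on $[0,N]^d$ is an *$(\varepsilon,H)$-subsolution* if the following holds. For every $A\ne\emptyset$ and all $x,y\in F_A\cap[0,N]^d$, there is $\theta\in\mathbb R^A$ with
$$|\theta|\le C,\qquad\lambda_A(\theta)\le\varepsilon,\qquad U(y)-U(x)\le\theta\cdot(y-x)+H.$$
In that case, for $k=2$ or $4$, the function $kU(\cdot/k)$ is an $(\varepsilon,kH)$-subsolution on $[0,kN]^d$.

**Lemma 3.** Let $U$ be an $(\varepsilon,H)$-subsolution on $[0,N]^d$. Let $T\ge1$, and let $s=(x,j)$ satisfy $|x|+T\le N$. Assume one of the following:

- (i) $|x|>T$;
- (ii) $\varepsilon\ge0$, and $M^t(z,z')\le e^{C(1+|z|+|z'|)}$ whenever $t,|z|,|z'|\le T$.

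Then, for $s'=(x',j')$ with $|x'-x|\le T$,
$$M^T(s,s')\le\exp\big(U(x)-U(x')+\varepsilon T+C(H+\log2T)T^\beta\big).$$

*Proof.* Group the paths from $s$ to $s'$ according to the times $t_k$, the states at those times and the sets $B_k$ given by Lemma 2. Since $m\le CT^\beta$, there are at most $\exp(CT^\beta\log2T)$ groups. The weight of a group is at most the product over $k$ of the total weight of the possible $k$-th pieces. We claim that the $k$-th factor is at most
$$\exp\big(U(x(t_{k-1}))-U(x(t_k))+\varepsilon(t_k-t_{k-1})+H+CE_k\big).$$

Suppose $A=[d]\setminus B_k$ is nonempty. Then the piece is a path of $M_A$. Project its endpoints onto $F_A$, which changes $U$ by at most $CE_k$. Choose $\theta$ for the projected points and apply (2).

Suppose instead that $B_k=[d]$. Then every coordinate vanishes at some time, so the whole path lies in $[0,T]^d$. This is impossible under (i). Under (ii), the factor is at most $e^{CE_k}$, and the two values of $U$ differ by at most $CE_k$.

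The claim holds in both cases. Multiply over $k$ and sum over the groups. ∎

## 4. Truncation of the convergence parameter

Let $M_r$ be the restriction of $M$ to the states with $|s|\le r$. Let $\lambda(M;r)$ be the logarithm of its spectral radius. It increases to $\lambda(M)$. Indeed, it is at most $\lambda(M)$ because of the function $h$ above, and $M^t(o,o)\le e^{t\lambda(M;r)}$ for $r\ge t$.

The next two statements are proved together by induction on $d$. Note that $\alpha_0=1$ and $\alpha_d=\alpha_{d-1}/(8(d+1))$.

**Proposition 4.** For a $\kappa$-regular kernel of dimension $d\ge0$ and any integer $r\ge\kappa$,
$$\lambda(M)\le\lambda(M;r)+Cr^{-\alpha_d}.$$

**Lemma 5.** Let $d\ge1$ and $N\le\infty$. Let $u$ be coarsely Lipschitz on $\{|s|\le N\}$, and suppose that
$$M^t(s,s')\le e^{u(s)-u(s')}\qquad\text{whenever }|s|+t\le N,\ |s'|\le N.\tag{5}$$
Then for every integer $\rho\ge2$, the function $u$ is a $(C\rho^{-\alpha_{d-1}},C\rho^4)$-subsolution on $[0,N-4\rho^4]^d$.

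Proposition 4 is trivial for $d=0$. Assume it in all dimensions below $d$.

*Proof of Lemma 5 in dimension $d$.* Fix $A\ne\emptyset$, and put $t=\rho^2$ and $R=\rho^4$. Take a fixed smooth probability density $\varphi$ supported in $[1,2]^A$. For $z\in[-t,N-3R]^A$, set
$$\bar u(z)=\int u(z+R\xi)\varphi(\xi)\,d\xi.$$
The function $u$ oscillates by at most $CR$ on sets of diameter $O(R)$. Letting the derivatives fall on $\varphi$ therefore gives
$$|\nabla\bar u|\le C,\qquad|D^2\bar u|\le C/R.$$
Also $|\bar u(z)-u(z)|\le CR$ for $z\ge0$.

Let $x,y\in F_A$ have norm at most $N-4R$. By the mean value theorem there is a point $z$ between them such that $\theta=\nabla\bar u(z)$ satisfies
$$u(y)-u(x)\le\theta\cdot(y-x)+CR.$$
It remains to bound $\lambda_A(\theta)$.

Let $v\in\mathbb Z^A$ with $|v|\le t$, and let $a,a'$ be states of $M_A(\theta)$ of norm at most $\rho$. For $\xi\in[1,2]^A$, all $A$-coordinates of $z_\xi=\lfloor z+R\xi\rfloor$ exceed $t$. So (5) gives
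$$M_A^t((0,a),(v,a'))=M^t((z_\xi,a),(z_\xi+v,a'))\le e^{u(z+R\xi)-u(z+v+R\xi)+C\rho}.$$
The left side does not depend on $\xi$, so we may average the exponent against $\varphi$. Taylor's formula and $t^2=R$ then give
$$M_A^t((0,a),(v,a'))\le e^{\bar u(z)-\bar u(z+v)+C\rho}\le e^{-\theta\cdot v+C\rho}.$$

Multiply by $e^{\theta\cdot v}$ and sum over $v$ and $a'$. This shows that the $t$-th power of $M_A(\theta)_\rho$ has row sums at most $e^{C\rho}$. Hence $\lambda(M_A(\theta);\rho)\le C/\rho$.

Proposition 4 in dimension $d-|A|$ now gives $\lambda_A(\theta)\le C\rho^{-\alpha_{d-1}}$. If $\rho$ is too small for the proposition to apply, the same bound follows from $\lambda_A(\theta)\le C$. ∎

*Proof of Proposition 4 in dimension $d$.* We build a subsolution in a box of size $r$ and dilate it to control the box of size $2r$.

We have $|\lambda(M;r)|\le C$ for $r\ge\kappa$. So we may assume that $r$ is large and, after multiplying $M$ by a constant, that $\lambda(M;r)=0$. Put $N=r-\kappa$ and
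$$u(s)=-\log\sup_{t\ge0}M_r^t(o,s)\qquad(|s|\le N).$$
Then $u(o)=0$. Neighbouring states of this box are joined within the box of size $r$, so $u$ is finite and coarsely Lipschitz. The inequality $M_r^{k+t}(o,s')\ge M_r^k(o,s)M_r^t(s,s')$ gives (5).

Take $\rho=\lfloor r^{1/(8(d+1))}\rfloor$. By Lemma 5, $U=4u(\cdot/4)$ is a subsolution on $[0,3r]^d$ with
$$\varepsilon=Cr^{-\alpha_d},\qquad H=Cr^{1/(2(d+1))}.$$
Let $T=\lfloor r/3\rfloor$. Since $2T\le N$, inequality (5) gives condition (ii) of Lemma 3. Hence, for $|x|,|x'|\le2r$,
$$M_{2r}^T((x,j),(x',j'))\le\exp\big(U(x)-U(x')+Cr^{1-\alpha_d}\big).$$
Conjugating by $e^U$ and taking row sums gives $\lambda(M;2r)\le Cr^{-\alpha_d}$.

Undoing the normalization, we obtain $\lambda(M;2r)\le\lambda(M;r)+Cr^{-\alpha_d}$. Sum this over $r,2r,4r,\dots$ ∎

In particular, every $\lambda_A(\theta)$ is approximated at a polynomial rate by eigenvalues of finite matrices.

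## 5. Proofs of Theorems 1 and 2

From now on $M=P$ is substochastic. The next lemma turns positivity of $I$ into a strict drift.

**Lemma 6.** For each $c>0$ there is a computable $\eta=\eta(c,d,\kappa)\in(0,1]$ with the following property. If $W$ is a positively homogeneous $(\eta,0)$-subsolution on $\mathbb R_+^d$ with $W(x)\ge c|x|$, then $W/2$ is a $(-\eta,0)$-subsolution.

*Proof.* We first choose $\eta$ so that
$$|\theta|\ge c/d,\quad\lambda_A(\theta)\le\eta\qquad\Longrightarrow\qquad\lambda_A(\theta/2)\le-\eta.\tag{6}$$
For such $\theta$, take $h>0$ with $P_A(\theta)h\le e^\eta h$, and put $\Phi(x,j)=e^{\theta\cdot x}h(x_B,j)$. Then $P_A\Phi\le e^\eta\Phi$. By Cauchy–Schwarz, $P_A\sqrt\Phi\le e^{\eta}\sqrt\Phi$.

Fix a state $s$. For some $k\le\kappa$, the local chain moves in $k$ steps, with probability at least $\kappa^{-\kappa}$, to a state $s\pm e_i$ at which $\Phi=e^{|\theta|}\Phi(s)$. Apply the identity
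$$\sqrt z=\tfrac12(1+z)-\tfrac12(\sqrt z-1)^2$$
to $z=\Phi(s')/\Phi(s)$, and sum against $P_A^k(s,s')$. This gives
$$P_A^k\sqrt\Phi(s)\le(e^{\kappa\eta}-\delta)\sqrt{\Phi(s)},\qquad\delta=\kappa^{-\kappa}c^2/(8d^2).$$
Hence $P_A^\kappa\sqrt\Phi\le e^{\kappa\eta}(e^{\kappa\eta}-\delta)\sqrt\Phi$. For small $\eta$ the factor is at most $e^{-\kappa\eta}$, which proves (6).

The function $W$ is Lipschitz. So its restriction to $F_A$ has a gradient $\theta\in\mathbb R^A$ at almost every relative interior point $z$. For every $v$, the subsolution inequality bounds $\theta\cdot v$ by the support function of the compact convex set $\{\lambda_A\le\eta\}$. Hence $\lambda_A(\theta)\le\eta$.

Homogeneity gives $\theta\cdot z=W(z)\ge c|z|$, so $|\theta|\ge c/d$. By (6), the gradient of $W/2$ on $F_A$ lies almost everywhere in the compact convex set $\{\lambda_A\le-\eta\}$. Integrating gives the required inequality on almost every segment. By continuity it holds on every segment. ∎

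Let $Q$ be $P$ with the column of $o$ replaced by zeros, so that $\mu=\sum_{t\ge0}Q^t(o,\cdot)$. We have $\mu(o)=1$ and $\mu P\le\mu$. Hence $u=-\log\mu$ is finite and coarsely Lipschitz, and it satisfies (5) with $N=\infty$.

### A lower bound for $\mu$

Let $x,y\in F_A$. Lemma 5 with $\rho=\lfloor n^{1/8}\rfloor$ gives
$$u(ny)-u(nx)\le n\,\theta_n\cdot(y-x)+C\sqrt n.$$
The $\theta_n$ are bounded, and all their limit points lie in $\Gamma_A$. Summing along a polygon and taking the infimum gives
$$\limsup_{n\to\infty}u(nx)/n\le I(x).\tag{7}$$

Thus (b) implies (c). Also (a) implies (b), because $\mu(s)\le\sum_{t\ge|s|}\mathbb P(\tau>t)$.

### Condition (c) implies (a)

By compactness, $I(x)\ge c|x|$ for some $c>0$. By (4) and Lemma 6, $I/2$ is a $(-\eta,0)$-subsolution. Put $V(x,j)=e^{I(x)/2}\ge1$. For $|s|>T$, Lemma 3(i) gives
$$P^TV(s)\le\kappa(2T+1)^d\exp\big(-\eta T+CT^\beta\log2T\big)V(s).$$
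Fix $T$ for which the factor in front of $V(s)$ is at most $1/2$. Then $P^TV\le V/2+b$ everywhere, for some constant $b$. Hence $P^{nT}V\le V/2+2b$ for all $n\ge1$.

We finish as in [5]. The set $\{V\le8b\}$ is finite. Choose $n$ and $p>0$ such that, from each of its states, $o$ is visited during $[1,nT]$ with probability at least $p$. Put $V'=V+4b/p$. Then
$$Q^{nT}V'\le\begin{cases}V/2+(4b/p)(1-p/2)&\text{if }V\le8b,\\ 3V/4+4b/p&\text{if }V>8b.\end{cases}$$
In both cases $Q^{nT}V'\le(1-p/6)V'$. Therefore
$$\mathbb P(\tau>t)\le De^{-t/D}\qquad(t\ge0),\tag{8}$$
with $D$ computable from $c$, $d$ and $\kappa$.

### The estimate (1)

Assume (8), and allow constants to depend on $D$. Let $U$ be an $(\varepsilon,H)$-subsolution on $\mathbb R_+^d$ with $\varepsilon\ge0$ and $|U(0)|\le C$. For $|x|\ge1$,
$$\mu(x,j)\le\sum_{t=1}^TP^t(o,(x,j))+\sum_{t>T}De^{-t/D}.$$
Take $T=\lceil C_1|x|\rceil$, with $C_1$ so large that the last sum is at most $Ce^{-U(x)}$. Condition (ii) of Lemma 3 holds because $P$ is substochastic. Applying the lemma to the first sum gives
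$$u(x,j)\ge U(x)-C\varepsilon|x|-C(H+\log2|x|)|x|^\beta.\tag{9}$$

Taking $U=I$ and $\varepsilon=H=0$ gives $u(x,j)\ge I(x)-C|x|^{1-\alpha_d}$.

For the opposite bound, take $U=2u(\cdot/2)$. Use Lemma 5 with $\rho=\max(2,\lfloor|x|^{1/(8(d+1))}\rfloor)$. Then (9) becomes
$$u(x)\ge2u(x/2)-C|x|^{1-\alpha_d}.$$
This extends to real $x$ with $|x|\ge1$, because $u$ is coarsely Lipschitz. Apply it at $2x,4x,\dots,2^nx$ to get
$$u(x)\le2^{-n}u(2^nx)+C|x|^{1-\alpha_d}\sum_{k\ge1}2^{-k\alpha_d}.$$
Letting $n\to\infty$ and using (7) proves (1).

### The domain and the marginals

Each $K_w$ is closed and convex, and is stable under decreasing coordinates. By separation,
$$K=\{\theta:\theta\cdot x\le I(x)\text{ for all }x\ge0\}.$$
If $\theta$ is interior to $K$, then $\theta\cdot x\le I(x)-\delta|x|$ for some $\delta>0$. The generating function then converges, by (1). If $\theta\notin K$, its terms are unbounded along a ray.

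Finally, sum (1) over $\{c\cdot x\ge n\}$, using that $I$ is Lipschitz and grows linearly. The resulting rate is $\min\{I(x):c\cdot x\ge1\}=\max\{a:ac\in K\}$. This proves Theorem 1. ∎

### Proof of Theorem 2

Suppose first that a constant $D$ in (8) is known. Then the constant in (1) is computable. Since $\mu(s)\ge e^{-C(1+|s|)}$, the finite sum
$$\sum_{t\le C'(1+|s|)}Q^t(o,s)$$
is within a factor $2$ of $\mu(s)$, for a computable $C'$. For fixed $P$, it can be evaluated exactly in time polynomial in $|s|$.

For $|x|=1$, evaluate it at level $\lfloor nx\rfloor$ with $n=\lceil(C/\delta)^{1/\alpha_d}\rceil$. By (1), this determines $I(x)$ to within $\delta$. Since $I$ is $C$-Lipschitz, $\min_{|x|=1}I(x)$ is computable too.

It remains to find $D$. For $c=1,\frac12,\frac13,\dots$ in turn, do the following.

1. Choose a rational $q$ with $e^{-\eta}\le q<1$, where $\eta=\eta(c,d,\kappa)$. Let $I_q$ be the rate function of the kernel $qP$.
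2. Compute $\min_{|x|=1}I_q(x)$ to within $c$. This is possible because $\mathbb P(\tau>t)\le q^t$ for that kernel.
3. Stop if the computed value is at least $2c$.

The sets $\Gamma_A$ of $qP$ are $\{\lambda_A\le-\log q\}$, so $I_q\ge I$. Hence the procedure stops if (c) holds.

Conversely, suppose it stops. Then $I_q\ge c|x|$, and $I_q$ is an $(\eta,0)$-subsolution for $P$. By Lemma 6, the increments of $I_q/2$ on $F_A$ are bounded by $\sigma_A$. Summing along polygons gives $I\ge I_q/2\ge c|x|/2$. So (c) holds with a known constant, and (8) supplies $D$. ∎

## 6. Dimension three

*Proof of Theorem 3.* Write $*$ for the letter $[3]$, and call the two-element letters *planes*.

Fix $t\ge0$. Consider polygons with $m\ge0$ segments that start at a point $x_0$ of a coordinate axis, possibly the origin. Their *$t$-cost* is $t\cdot x_0$ plus their cost. By the minimax argument of Lemma 1, $J_t(x)$ is the infimum of the $t$-costs of the polygons ending at $x$ that are of one of two types:

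- **Type I:** the word is $(*,p,*)$, with $p$ a plane.
- **Type II:** $x_0=0$ and the word is $(p,*,q,*)$, with $p\ne q$ planes.

Segments of length zero are allowed. In particular $J_t(x)\le t\cdot x$ on the axes. As an infimum of affine functions of $t$, $J_t(x)$ is concave in $t$. Hence $\mathcal T$ is convex.

**Claim.** If $t\in\mathcal T$, every polygon from an axis to a point $x$ has $t$-cost at least $J_t(x)$.

The claim implies the theorem. Put $t_i^*=I(e_i)$. By (4) we have $I\le J_{t^*}$ and $t_i^*\le\gamma_i$, so $t^*\in\mathcal T$. The claim gives $J_t\le I$ for all $t\in\mathcal T$. Therefore $I=J_{t^*}$. Also, every $t\in\mathcal T$ satisfies $t_i\le J_t(e_i)\le t_i^*$.

To prove the claim, take a counterexample with $m$ minimal, over all endpoints $x$. Subject to this, let $\sum_k\#\operatorname{supp}x_k$ be minimal. Then $m\ge1$ and no segment has length zero. Consecutive letters differ, since otherwise two segments could be merged by subadditivity of $\sigma_A$.

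*No intermediate vertex lies on an axis.* Suppose $x_k$ does, with $0<k<m$. By minimality, the initial part has $t$-cost at least $J_t(x_k)$. This is at least $t\cdot x_k$, because $t\in\mathcal T$. So starting at $x_k$ gives a shorter counterexample.

*No letter is a singleton.* A letter $\{i\}$ would now force $m=1$. Since $t_i\in[0,\gamma_i]\subset\Gamma_{\{i\}}$, the $t$-cost would be at least $t\cdot x\ge J_t(x)$.

Each intermediate vertex therefore has a support of size at least two, contained in two different letters. So the word alternates between $*$ and planes. The support of each intermediate vertex is the adjacent plane.

*We now vary the lengths of the segments.* Let $n_*$ and $n_2$ be the numbers of stars and of planes in the word. Let $\chi=1$ if $x_0\ne0$, and $\chi=0$ otherwise. Put $v_0=x_0$ and $v_k=x_k-x_{k-1}$. Introduce an unknown $a_k$ for each nonzero $v_k$, so that there are $n_*+n_2+\chi$ unknowns. With $z_k=\sum_{l\le k}a_lv_l$, impose
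$$\operatorname{supp}z_k\subset\operatorname{supp}x_k\quad(k<m),\qquad z_m=0.\tag{10}$$

Count these conditions.

- The condition at $k=0$ is automatic.
- For $0<k<m$, it follows from the previous condition whenever $\operatorname{supp}x_{k-1}\subset\operatorname{supp}x_k$. This is so when $A_k$ is a plane. Otherwise it is one linear equation.
- The last condition adds at most $\#A_m$ equations.

So (10) consists of at most $n_*+2$ equations, whether $A_m$ is a star or a plane.

System (10) has no nonzero solution. Suppose it has one, and consider the vertices $x_k+sz_k$. They form a polygon from an axis to $x$, with the same word, as long as they are nonnegative. Require also that all $1+sa_k\ge0$.

The admissible values of $s$ form a closed interval, other than $\mathbb R$, with $0$ in its interior. On this interval the $t$-cost is affine and nonnegative, so it attains its minimum at a finite endpoint. At that endpoint a segment vanishes or a support shrinks. This contradicts minimality.

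It follows that $n_2+\chi\le2$. If $n_2\le1$, adding segments of length zero makes the polygon of type I.

If $n_2=2$, then $x_0=0$, and none of the $n_*+2$ equations can be redundant. An initial star would give a redundant equation. So would a star between two equal planes. The polygon is therefore of type II, possibly after adding a final segment of length zero.

In both cases the $t$-cost is at least $J_t(x)$, a contradiction. ∎

The proof uses only that the $\Gamma_A$ are compact convex sets containing $0$. Polygons that visit the axes arbitrarily often, including spirals, are accounted for by the three numbers $t_i^*$.

## 7. Generalized Jackson networks

Consider $d$ single-server stations with the following data.

- Customers arrive singly according to a marked Markovian arrival process with matrices $D_0,D_1,\dots,D_d$, whose sum is an irreducible generator. The matrix $D_i$ marks arrivals at station $i$. Independent phase-type renewal streams are a special case.
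- Service at station $i$ is of phase type, with initial row vector $\omega_i$, subgenerator $S_i$ and mean $m_i$. All phases are reachable. An idle server holds the initial phase of its next service.
- The routing matrix $R=(r_{ij})$ has spectral radius less than $1$. We put $r_{i0}=1-\sum_jr_{ij}$.

Let $\nu^0$ be the vector of exogenous arrival rates, and put $\nu=(\mathrm{Id}-R^{\mathsf T})^{-1}\nu^0$. Assume $0<\nu_im_i<1$ for all $i$. Uniformization gives a stochastic QBD kernel.

Let $a(\theta)$ and $g_i(\theta)$ be the Perron eigenvalues of
$$D_0+\sum_ie^{\theta_i}D_i\qquad\text{and}\qquad S_i-q_i(\theta)S_i\mathbf 1\omega_i,$$
where $q_i(\theta)=e^{-\theta_i}\big(r_{i0}+\sum_jr_{ij}e^{\theta_j}\big)$. These are the asymptotic cumulant generating functions of finite-phase Markov additive processes, so they are smooth and convex. Put
$$G_A=a+\sum_{i\in A}g_i+\sum_{i\notin A}\max(g_i,0).$$
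For renewal inputs, these are the Hamiltonians found in [18].

**Theorem 4.** The network satisfies (C) and (a)–(c), and
$$\Gamma_A=\{\theta_A:\theta\in\mathbb R^d,\ G_A(\theta)\le0\}.$$

*Proof.* **Irreducibility.** To reach a target state of a local chain, first bring in customers until every queue exceeds its target. This is possible because $\nu_i>0$. Then set the arrival phase.

Order the stations so that each can route either to the exit or to a later station. In that order, serve each queue down to its target, and set its phase after the last completion.

**The sets $\Gamma_A$.** Let $f_\theta(x,j)$ be $e^{\theta\cdot x}$ times the product of the right Perron eigenvectors. The generator $\mathcal L$ of the local chain satisfies
$$\mathcal Lf_\theta=\Big(a(\theta)+\sum_{i\text{ busy}}g_i(\theta)\Big)f_\theta\le G_A(\theta)f_\theta,$$
where the stations in $A$ are always busy. So $G_A(\theta)\le0$ implies $\theta_A\in\Gamma_A$.

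Conversely, fix $\theta_A\in\Gamma_A$ and choose $\theta_B$ to minimize $G_A$. A minimizer exists because $G_A\ge G_{[d]}$, which is a positive multiple of $e^{\lambda_{[d]}}-1$ and so tends to infinity.

The subgradient condition gives numbers $\rho_i\in[0,1]$, equal to $1$ for $i\in A$, such that at $\theta$
$$G_A=a+\sum_i\rho_ig_i,\qquad\Big(\nabla a+\sum_i\rho_i\nabla g_i\Big)_B=0.$$

Tilt the local chain by $f_\theta$. The result is again a network, whose routing matrix $R'$ has spectral radius less than $1$. Its arrival process has mean velocity $\nabla a$. A busy station $i$ contributes mean velocity $\nabla g_i=c_i(-e_i+\sum_jr'_{ij}e_j)$, with $c_i>0$.

Let $X(t)$ be the queue vector, started at $0$, and let $\ell_i(t)$ be the busy times. For $i\in B$, put $y_i(t)=c_i(\rho_it-\ell_i(t))$. With $Z=(R'_{BB})^{\mathsf T}$, the law of large numbers gives
$$X_B(t)=(\mathrm{Id}-Z)y(t)+o(t)\quad\text{almost surely}.$$
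Since $X_B\ge0$ and $(\mathrm{Id}-Z)^{-1}\ge0$, we get $y(t)\ge-o(t)$.

Each $y_i$ increases only when $X_i=0$. So the vector $\bar y$ of running maxima satisfies $\bar y\le Z\bar y+o(t)$, and hence $\bar y=o(t)$. Thus $X_B(t)/t\to0$ and $\ell_i(t)/t\to\rho_i$. The convergence also holds in $L^1$, since the jump rates are bounded.

Because $\theta_A\in\Gamma_A$, the local chain has a superharmonic function $e^{\theta_A\cdot x}h(x_B,j)$ with $\log h$ coarsely Lipschitz. Change measure and apply Jensen's inequality. With $\mathbb E'$ denoting the tilted expectation, this gives
$$\mathbb E'\Big[ta+\sum_ig_i\ell_i(t)\Big]\le C\big(1+\mathbb E'|X_B(t)|\big).$$
Dividing by $t$ and letting $t\to\infty$ gives $G_A(\theta)\le0$.

**Positivity of $I$.** Let $N=(\mathrm{Id}-R^{\mathsf T})^{-1}$, $b=N\mathbf 1$ and $\theta^{(i)}=\delta N^{\mathsf T}e_i/b_i$. Put $W(x)=\max_i\theta^{(i)}\cdot x$, which is positive for $x\ne0$.

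We have $Nx=x+R^{\mathsf T}Nx$ and $R^{\mathsf T}b=b-\mathbf 1$. So for $x\ne0$, the maximum is attained only at indices with $x_i>0$.

Next, $\nabla a(0)=\nu^0$ and $\nabla g_j(0)=-N^{-1}e_j/m_j$. For $i\in A$ and small $\delta>0$, it follows that
$$G_A(\theta^{(i)})=\delta(\nu_i-1/m_i)/b_i+O(\delta^2)<0.$$
Thus $W$ satisfies (4), and $I\ge W$. ∎

Theorems 1, 3 and 4 together give the decay rates of every such three-station network through finite-dimensional convex programs.

### Optimal paths need not pass through increasing faces

We give a network satisfying the hypotheses of [18], and a point $x$ such that no path to $x$ through increasing faces is optimal.

Station 1 has renewal arrivals. Its interarrival and service times have Laplace transforms $1/\phi$ and $1/\psi$, where
$$\phi(s)=\frac{s^2+7s+4}{2(s+2)},\qquad\psi(s)=\frac{s^2+17s+48}{12(s+4)}.$$
Both laws are mixtures of two exponentials. The arrival rate is $4/5$ and the service rate is $48/5$.

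Station 1 routes to stations 2 and 3 with probability $1/2$ each. Each of these also has Poisson arrivals of rate $1/2$, and its customers leave after service. Their services are exponential, with rates $3$ and $11/10-\delta$, where $\delta>0$ is small. The network is stable.

Writing $G=G_{[3]}$, we have
$$G(\theta)=\phi^{-1}(e^{\theta_1})+\psi^{-1}\!\Big(\frac{e^{\theta_2}+e^{\theta_3}}{2e^{\theta_1}}\Big)+\frac{e^{\theta_2}+e^{\theta_3}-2}{2}+3(e^{-\theta_2}-1)+\Big(\frac{11}{10}-\delta\Big)(e^{-\theta_3}-1).$$
The inverses are taken on the intervals where the Laplace transforms converge.

Let $\xi=(\log2,\log3,0)$ and $\zeta=(\log4,\log3,0)$. Since $\phi(1)=2$, $\phi(4)=4$ and $\psi(-3)=1/2$, we have $G(\xi)=G(\zeta)=0$. Also $g_1(\xi)=g_3(\xi)=g_3(\zeta)=0$. Differentiation gives
$$v=\nabla(G-\tfrac34g_1)(\xi)=\big(0,\tfrac{23}{10},\delta\big),\qquad v'=\nabla G(\zeta)=\big(\tfrac{198}{35},\tfrac75,\delta-\tfrac3{10}\big).$$
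Put $v''=(\frac{198}{35},\frac75,0)$. Then $v$ is a subgradient of $G_{\{2,3\}}$ at $\xi$, and $v''$ is a subgradient of $G_{\{1,2\}}$ at $\zeta$.

Set $\epsilon=\delta/(\frac3{10}-\delta)$ and $x=v+\epsilon v'+\epsilon v''$. These three segments form a polygon with word $(\{2,3\},[3],\{1,2\})$. Its cost is $\xi\cdot v+\epsilon\,\zeta\cdot(v'+v'')=\zeta\cdot x$. So $I(x)\le\zeta\cdot x$.

We show that every polygon from $0$ to $x$ with increasing letters costs more. After adding segments of length zero, its word is $(\{i\},p,[3])$ with $i\in p$.

*Case 1: $i=1$ or $p=\{1,3\}$.* Direct evaluation gives $G(\log3,0,0)<0$ and $G(\log3,\log3,0)<0$. So $\hat\theta=(\log3,\log3+c,0)$ has $G(\hat\theta)<0$ for some $c>0$ independent of $\delta$.

By Theorem 4, the restrictions of $\hat\theta$ to the three letters form a chain. Hence the cost is at least $\hat\theta\cdot x$. This exceeds $\zeta\cdot x$ for small $\delta$, because $x\to(0,\frac{23}{10},0)$ as $\delta\to0$.

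*Case 2: the other three words.* Here the restrictions of $\zeta$ form a chain. Suppose the cost is at most $\zeta\cdot x$. By (3), each segment must be an outward normal of its set $\Gamma_A$ at $\zeta_A$.

We have $\gamma_3>0$. We also have $\gamma_2>\log3$: decreasing $\theta_3$ from $\xi$ along the surface $g_1=0$, with $\theta_2$ fixed, makes $G_{\{2\}}=G$ negative. So the first segment vanishes.

The set $\Gamma_{\{2,3\}}$ contains the projection of $\{G\le0,\ g_1=0\}$. This projection has a smooth boundary at $\zeta_{\{2,3\}}$, with normal $v$. Likewise $\Gamma_{\{1,2\}}$ contains $\{G\le0,\ \theta_3=0\}$, whose normal at $\zeta$ is $v''$. So the second segment is a multiple of $v$ or of $v''$, and the third is a multiple of $v'$.

This is impossible, because $v,v',v''$ are linearly independent and $x$ involves all three.

Finally, take any path whose set of empty queues only shrinks before its endpoint. Its action in [18] is at least the cost of the polygon through the points where it changes face. It therefore exceeds $I(x)$, which disproves the monotonicity conjecture.
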